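\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Minimum matroid bases without sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a matroid on $n$ elements, whose weights can be examined
only by comparing two of them. The greedy algorithm finds a basis of
minimum weight after sorting, which takes on the order of $n \log n$
comparisons. We show that no matroid requires nearly so many: a
deterministic procedure finds the basis with $O(n(\log^* n)^2)$
comparisons. If the rank or the corank is at most $n/\log^{(k)} n$
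for a fixed $k$, then $O(n)$ comparisons suffice, and this is optimal.

The proof replaces the unknown weights by a cheap upper estimate,
chosen so that every $M$-ultrametric below the estimate is also below
most of the true weights. When the rank is small, the subdominant
$M$-ultrametric of the estimate eliminates most elements at once. In
general, a similar estimate breaks $M$ into minors of polylogarithmic
size.
\end{abstract}

\section{Introduction}

Let $M$ be a known matroid of rank $r$ on a set $E$ of $n$ elements,
and let $\w \in \R^E$ be an unknown weight vector. We study this
question: how many comparisons between weights are needed to find a
basis of minimum weight? Sorting takes $O(n \log n)$ comparisons, but
there are at most $2^n$ possible answers. Is sorting necessary for
some matroids?

For graphical matroids the question has a long history. Fredman and
Tarjan \cite{FT} obtained the bound $O(n \log^* n)$, Chazelle
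\cite{Chazelle} an inverse-Ackermann bound, and Karger, Klein and
Tarjan \cite{KKT} a linear bound using randomization. Pettie and
Ramachandran \cite{PR} showed that the number of comparisons
determines the running time. Khanna, Putterman and Song \cite{KPS}
recently proved a deterministic linear bound; we know their result
through the account in \cite{Zadeh}.

Much less is known for general matroids. Karger's sampling method
\cite{Karger} reduces the problem to verification and to instances
with $O(r)$ elements, which are then solved greedily. When $r=n/2$ we
know of no earlier bound of the form $o(n \log n)$, even with
randomization. We prove that, for every matroid and every $k \geq 1$,
\[
O\big(k^2 n + \min(r,n-r) \log^{(k)} n\big)
\]
deterministic comparisons suffice, where $\log^{(k)}$ is the $k$ times
iterated logarithm. This is linear unless the rank and the corank are
both very nearly proportional to $n$. For a suitable $k$ it is always
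within a factor $O((\log^* n)^2)$ of linear. We do not remove this
last factor. We count only comparisons, and make no claim about
running time.

In Section \ref{section:red} we recall Ardila's subdominant
$M$-ultrametric \cite{Ardila}, on which our approach rests. Because it
is the \emph{largest} $M$-ultrametric below a vector, upper bounds on
the weights give, for each element, a single threshold above which the
element may be discarded.

In Section \ref{section:estimates} we compute upper bounds which are
good for exponentially many patterns of thresholds at once. This
handles matroids of small rank. The method combines Fredman's weighted
binary search \cite{Fredman} with multiplicative weights \cite{LW}.
The idea of tolerating overestimated weights comes from Chazelle's
soft heap \cite{Soft}.

In Section \ref{section:plans} we cut an ordered directed graph into
small pieces, in a way that can be described with $O(n)$ bits. We
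replace an element by nearby representatives above and below it, an
idea we take from the work of Goddard, Kenyon, King and Schulman
\cite{GKKS} on local sorting and set maxima.

In Section \ref{section:bases} we apply this to the fundamental
circuits of a basis and prove the main theorem. Section
\ref{section:consequences} gives a lower bound and two consequences.

We assume the basic notions of matroid theory, as found in
\cite[Ch. 1--4]{Oxley}. Logarithms are in base $2$. For $y \geq 1$ we
put $\log^{(0)} y = y$ and
$\log^{(k+1)} y = \max(1, \log \log^{(k)} y)$, and $\log^* y$ is the
least $k \geq 1$ with $\log^{(k)} y = 1$. All implied constants are
absolute.

\section{Subdominant ultrametrics and red elements}
\label{section:red}

We break ties by a fixed ordering of $E$, and so assume that the
weights $\w_x$ are distinct. Call $x$ \emph{red} if it is spanned by
the elements lighter than it. By the greedy algorithm, the elements
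which are not red form the unique minimum basis. Deleting red elements
does not change this basis.

Let $\Rb = \R \cup \{\pm\infty\}$. A vector $\theta \in \Rb^E$ is an
\emph{$M$-ultrametric} if $\{x : \theta_x \leq \lambda\}$ is a flat
for every $\lambda \in \Rb$. For real vectors and loopless matroids
this is the notion studied in \cite{Ardila, AK}; we allow infinite
entries for convenience. Vectors are compared componentwise.

\begin{proposition}[Ardila \cite{Ardila}]\label{subdominant}
For each $u \in \Rb^E$ there is a largest $M$-ultrametric
$u^M \leq u$, the \emph{subdominant $M$-ultrametric} of $u$. It is
given by
\[
u^M_x = \min\big\{\lambda \in \Rb \,:\,
x \in \cl\{y : u_y \leq \lambda\}\big\}.
\]
\end{proposition}

\begin{proof}
The vector so defined is at most $u$, and its sublevel sets are the
flats $\cl\{y : u_y \leq \lambda\}$. If $\theta \leq u$ is an
$M$-ultrametric, each of its sublevel sets is a flat containing the
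corresponding sublevel set of $u$, and hence also its closure.
Therefore $\theta \leq u^M$.
\end{proof}

An element $x$ is red exactly when $\w^M_x < \w_x$. We cannot use this
test directly, since we do not know $\w^M$. However, if $u \geq \w$
then $u^M \geq \w^M$, and so
\begin{equation}\label{redtest}
u^M_x < \w_x \quad \Longrightarrow \quad x \text{ is red}.
\end{equation}

\begin{definition}
An \emph{upper estimate} is a vector $u \geq \w$ in which each entry
is either $\infty$ or the weight of a specified element, and the
relative order of these entries is known.
\end{definition}

Given an upper estimate, we can find $u^M$ without comparing anything,
and then the test (\ref{redtest}) costs at most one comparison per
element.

For example, let $M=M(K_4)$, with vertices $A,B,C,D$. Suppose we have
found that $AB$ and $AC$ are both lighter than $CD$. Let $u$ equal
$\w_{CD}$ on these three edges and $\infty$ on the others. The three
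edges span, so all entries of $u^M$ equal $\w_{CD}$. Any edge heavier
than $CD$ is red, and there is no need to compare $AB$ with $AC$.

\section{Upper estimates} \label{section:estimates}

We would like an upper estimate for which the test (\ref{redtest})
usually succeeds. The vector $u^M$ is not available while $u$ is being
built, so we prepare for all of its possible forms at once.

Let $\Pi$ be a family of partitions of $E$. Say that
$\theta \in \Rb^E$ \emph{fits} $\Pi$ if it is constant on each block
of some member of $\Pi$. From now on, $\ell = \lceil \log n \rceil$.

\begin{theorem}\label{estimate}
Let $n \geq 2$ and $q \geq 3$ be integers. Let $\Pi$ be a nonempty
family of at most $2^{24n}$ partitions of $E$, each with at most
$h = 3n/(q^2\ell)$ blocks. With $O(qn)$ comparisons we can find an
upper estimate $u$ with the following property. If $\theta$ fits $\Pi$
and $\theta \leq u$, then $\theta_x < \w_x$ for all but at most
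$32n/q$ elements $x$.
\end{theorem}

\begin{proof}
We will find, for each $x$, an interval $I_x \subseteq \Rb$ which
contains $\w_x$ and contains its own right endpoint. That endpoint
will be $u_x$. If $\w_x \leq \theta_x \leq u_x$ then
$\theta_x \in I_x$. So it suffices to arrange that, for every $\theta$
which fits $\Pi$, at most $32n/q$ elements have $\theta_x \in I_x$.

\medskip

\noindent 1. \emph{Gaps and bins.}

We maintain a sorted list of elements called \emph{pivots}, which is
initially empty. Their weights cut $\Rb$ into intervals called
\emph{gaps}, numbered $0,1,2,\ldots$ from left to right. The weight of
a pivot belongs to the gap on its left. Each gap has a \emph{bin},
which holds some elements whose weights are known to lie in that gap.
An element will enter a bin at most once.

When a bin reaches $q\ell$ elements, we \emph{split} its gap. We
divide these elements into $q$ groups of size $\ell$, each group
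lighter than the next, and make pivots of the maxima of the first
$q-1$ groups. Using linear-time selection \cite{BFPRT} $q-1$ times,
this costs $O(q)$ comparisons per element of the bin. The gap is
replaced by $q$ new gaps with empty bins. Each of the $q\ell$ elements
$x$ is declared \emph{settled}, and $I_x$ is the new gap containing
$\w_x$. This interval is never changed again.

There are at most $n/(q\ell)$ splits, and therefore at most
$J = \lfloor n/\ell \rfloor$ pivots.

\medskip

\noindent 2. \emph{Guesses.}

A \emph{guess} consists of a partition $\pi \in \Pi$, an integer
$a_S \in \{0,\ldots,n\}$ for each block $S$ of $\pi$, and integers
$b_1,\ldots,b_J \in \{1,\ldots,n\}$. Since
$h \log(n+1) \leq 2h\ell \leq n$, the number of guesses is at most
\[
2^{24n} (n+1)^h n^J \leq 2^{26n}.
\]
At a moment when there are $j$ pivots, the guess \emph{names} a gap
for each element $x$. This is the gap numbered
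$|\{i \leq j : b_i \leq a_S\}|$, where $S$ is the block containing $x$.
Each guess has a \emph{mass}, which is initially $1$.

\medskip

\noindent 3. \emph{Processing an element.}

We take the elements one at a time, in any order. When the turn of $x$
comes, let $\mu(I)$ be the fraction of the total mass held by the
guesses which name for $x$ a gap inside $I$.

Start with $I=\Rb$, and repeat the following at most $q$ times. Choose
a gap $G \subseteq I$ such that the parts of $I$ to its left and to
its right each have measure at most $\mu(I)/2$. Compare $\w_x$ with
the finite endpoints of $G$. If $\w_x \in G$, put $x$ in the bin of
$G$, split $G$ if the bin is full, and go on to the next element.
Otherwise replace $I$ by the part which contains $\w_x$.

If $x$ has not entered a bin after $q$ steps, call it \emph{loose} and
put $I_x=I$. Then multiply by $2^q$ the mass of every guess which
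names for $x$ a gap inside $I_x$. Since $\mu(I_x) \leq 2^{-q}$, the
total mass at most doubles.

At the end, an element which is still in a bin is called
\emph{waiting}, and $I_x$ is the gap of that bin. We have used $O(qn)$
comparisons. Each $u_x$ is $\infty$ or the weight of a pivot, so $u$
is an upper estimate.

\medskip

\noindent 4. \emph{Counting loose elements.}

The final total mass is at most $2^{27n}$. Hence no guess had its mass
multiplied more than $27n/q$ times.

Now fix a vector $\theta$ which is constant on the blocks of
$\pi \in \Pi$. Let $a_S$ be the number of weights smaller than the
value of $\theta$ on $S$. Let $b_i$ be the position of the $i$-th
pivot created in the increasing order of all $n$ weights, and put
$b_i=1$ if there was no such pivot. The $i$-th pivot has weight less
than the value of $\theta$ on $S$ exactly when $b_i \leq a_S$. So at
all times this guess names for $x$ the gap which contains $\theta_x$.
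It follows that at most $27n/q$ loose elements have
$\theta_x \in I_x$.

\medskip

\noindent 5. \emph{Counting settled and waiting elements.}

Call a gap \emph{occupied} if it contains an entry of $\theta$. There
are never more than $h$ occupied gaps. Suppose that $m$ of the new
gaps in a split are occupied. Then at most $m\ell$ of the elements
settled in this split have $\theta_x \in I_x$, and the number of
occupied gaps rises by $\max(m-1,0)$. The sum of $m$ over all splits
is thus at most $n/(q\ell)+h$. So at most $n/q+h\ell \leq 2n/q$
settled elements have $\theta_x \in I_x$.

Finally, a waiting element with $\theta_x \in I_x$ is in the bin of an
occupied gap. There are at most $hq\ell = 3n/q$ of these. The three
counts add up to at most $32n/q$.
\end{proof}

When the rank is small, Theorem \ref{estimate} applies to all
$M$-ultrametrics, and in particular to the subdominant one.

\begin{proposition}\label{smallrank}
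Suppose that $3 \leq q \leq \ell$, that $n \geq \ell^3$, and that
$r \leq n/\ell^3$. With $O(qn)$ comparisons we can find at least
$n-32n/q$ red elements.
\end{proposition}

\begin{proof}
Each maximal chain of flats $F_0 \subset \cdots \subset F_r$ gives a
partition of $E$ into the nonempty sets among
$F_0, F_1-F_0, \ldots, F_r-F_{r-1}$. Let $\Pi$ be the family of these
partitions. A chain is determined by one element from each difference,
so $|\Pi| \leq n^r \leq 2^n$. Each partition has at most
$r+1 \leq 2n/\ell^3 \leq 3n/(q^2\ell)$ blocks.

Take $u$ from Theorem \ref{estimate}. Every $M$-ultrametric fits
$\Pi$, because its sublevel sets form a chain of flats. Since
$u^M \leq u$, the test (\ref{redtest}) succeeds for all but at most
$32n/q$ elements.
\end{proof}

\section{Floor plans} \label{section:plans}

When $r$ is proportional to $n$, there may be too many chains of
flats, and an $M$-ultrametric may take too many values. We will use
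coarser thresholds, and leave some comparisons to be made later within
small sets. The construction which provides these thresholds does not
involve matroids.

\begin{definition}
Let $\prec$ be a linear order on a finite set $V$. A \emph{floor plan}
of $V$ is a partition of $V$ into \emph{pieces}, together with a
\emph{floor map} $f:V \rightarrow V$ which is constant on each piece
and satisfies $f(x) \preceq x$ for all $x$. The plan \emph{respects} a
pair $(z,y)$ with $z \preceq y$ if $z$ and $y$ lie in the same piece,
or $z \preceq f(y)$.
\end{definition}

This relation is transitive. Indeed, suppose that $(z,y)$ and $(y,v)$
are respected. If $y \preceq f(v)$, then $z \preceq f(v)$. Otherwise
$y$ and $v$ have the same piece and the same floor, and $(z,v)$ is
respected because $(z,y)$ is.

We will need a counting lemma due to Fredman; see \cite{GYY}.

\begin{lemma}
Let $S_1,\ldots,S_m$ be nonempty subsets of a set with $N$ elements.
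As the linear order on that set varies, the sequence
$(\max S_1,\ldots,\max S_m)$ takes at most $\binom{m+N-1}{m}$ values.
The same is true for minima.
\end{lemma}

\begin{proof}
It is enough to show that the sequence is determined by its multiset
of terms. Suppose two orders give sequences $(x_i)$ and $(y_i)$ with
the same multiset, and let $p(x)$ be the position of $x$ in the first
order. Then $p(x_i) \geq p(y_i)$ for all $i$, while
$\sum p(x_i) = \sum p(y_i)$. Hence $x_i=y_i$ for all $i$.
\end{proof}

Given a linear order on $E$, we adjoin a least element $\bot$ and a
greatest element $\top$. By a floor plan of $E$ we will mean one of
$E \cup \{\bot,\top\}$ in which $\{\bot\}$ and $\{\top\}$ are pieces;
these two pieces are otherwise ignored.

\begin{theorem}\label{plans}
Let $Q$ be a directed graph on $E$, and let $t \geq 1$ be an integer.
There is a family $\F(Q,t)$ of at most $2^{23n}$ maps, each taking at
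most $2n/2^t+1$ values on $E$, with the following property. For every
linear order on $E$ in which all arcs of $Q$ go upward, there is a
floor plan such that
\begin{enumerate}
\item[(i)] every arc of $Q$ is respected,
\item[(ii)] every piece has at most $4^t$ elements, and
\item[(iii)] the floor map belongs to $\F(Q,t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix such an order $\prec$. We remove elements in $t$ rounds, and then
build the plan by putting them back.

\medskip

\noindent 1. \emph{Removing elements.}

Let $V_0 = E \cup \{\bot,\top\}$, and let $Q_0$ be $Q$ together with
the arcs $\bot \rightarrow x \rightarrow \top$ for all $x \in E$. Give
each element of $E$ a \emph{load} of $1$, and give $\bot$ and $\top$
load $0$. At the start of round $i$, for $i=0,\ldots,t-1$, we have a
directed graph $Q_i$ on a set $V_i$. Its arcs go upward, and include
$\bot \rightarrow x \rightarrow \top$ for all $x \in V_i \cap E$.

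Join each $x \in V_i \cap E$ to its greatest in-neighbor. This gives a
tree rooted at $\bot$. Call $x \in V_i \cap E$ \emph{small} if its
load is at most $4^t$. Let $X_i$ consist of the small elements of even
depth, or of those of odd depth, whichever are more numerous. Put
$V_{i+1}=V_i-X_i$.

For this round, write $y^-=y^+=y$ when $y \in V_{i+1}$. For
$x \in X_i$ define first all the $x^-$, and then all the $x^+$, by
\[
x^- = \max\{z : z \rightarrow x \text{ in } Q_i\}, \qquad
x^+ = \min\{y^- : x \rightarrow y \text{ in } Q_i\}.
\]
By the choice of parity, $x^- \in V_{i+1}$; hence $x^+ \in V_{i+1}$ as
well. Every arc $z \rightarrow y$ of $Q_i$ has $z \preceq y^-$, and
therefore
\begin{equation}\label{chain}
z \preceq z^+ \preceq y^- \preceq y.
\end{equation}
In particular, $x^- \prec x \prec x^+$ for $x \in X_i$.

Let $Q_{i+1}$ have the arc $z^+ \rightarrow y^-$ for each arc
$z \rightarrow y$ of $Q_i$ with $z^+ \neq y^-$, and the arc
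$x^- \rightarrow x^+$ for each $x \in X_i$. These arcs go upward, and
the arcs of $Q_i$ within $V_{i+1}$ are among them. Finally, add the
load of each $x \in X_i$ to the loads of both $x^-$ and $x^+$.

\medskip

\noindent 2. \emph{Few elements remain.}

Let $n_i=|V_i \cap E|$. The total load of $V_i$ is at most $2^i n$, so
at most $2^i n/4^t$ elements of $V_i \cap E$ fail to be small. At
least half of the small elements are removed, so
$n_{i+1} \leq \frac12 (n_i + 2^i n/4^t)$. By induction,
\begin{equation}\label{sizes}
n_i \leq \frac{n}{2^i} + \frac{2^i n}{4^t} \leq \frac{2n}{2^i}
\qquad \text{for } 0 \leq i \leq t.
\end{equation}

\medskip

\noindent 3. \emph{Putting the elements back.}

Make each $v \in V_t$ a piece by itself, with $f(v)=v$. This plan
respects every arc of $Q_t$.

Suppose we have a floor plan of $V_{i+1}$ which respects the arcs of
$Q_{i+1}$. We extend it to each $x \in X_i$ by one of two rules.

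\begin{quote}
\textbf{Up Rule:} If $f(x^+) \prec x$, put $x$ in the piece of $x^+$,
and set $f(x)=f(x^+)$.

\textbf{Down Rule:} Otherwise set $f(x)=f(x^-)$. If $x^- \notin V_t$,
put $x$ in the piece of $x^-$. If $x^- \in V_t$, let $x$ start a new
piece.
\end{quote}

In both cases $f(x) \prec x$. The Up Rule never applies when
$x^+ \in V_t$, so the elements of $V_t$ remain alone in their pieces.
Pairs which were respected before the extension remain respected.

We claim that $(x^-,x)$ and $(x,x^+)$ are respected. Under the Up
Rule, $x$ has the same piece and floor as $x^+$, and $(x^-,x^+)$ is
respected because it is an arc of $Q_{i+1}$. Under the Down Rule we
have $x \preceq f(x^+)$, and $x^-$ either shares a piece with $x$ or
equals $f(x)$. This proves the claim.

For an arc $z \rightarrow y$ of $Q_i$, all three consecutive pairs in
(\ref{chain}) are now respected. By transitivity, so is $(z,y)$.
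Continuing down to $i=0$, we obtain a plan satisfying $(i)$.

\medskip

\noindent 4. \emph{The pieces are small.}

When $x$ joins the piece of $x^-$ or of $x^+$, call that element its
\emph{parent}. The parent was removed in a later round than $x$, and
received the load of $x$. By induction on the rounds, the number of
descendants of a removed element, counting itself, is at most its load
at the time of its removal. That load is at most $4^t$. Each piece
outside $V_t$ consists of the descendants of the element which started
it. This proves $(ii)$.

\medskip

\noindent 5. \emph{There are few floor maps.}

Let $\F(Q,t)$ be the family of all maps $f$ obtained in this way, as
$\prec$ varies. On $E$ such a map takes its values in
$V_t-\{\top\}$, which has at most $2n/2^t+1$ elements by
(\ref{sizes}).

For each round, record the set $X_i$, and for each $x \in X_i$ record
$x^-$, $x^+$, and the rule which was applied to $x$. These records
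determine $f$, without further reference to $\prec$.

The records of the earlier rounds determine $V_i$ and $Q_i$. Given
them, there are at most $3^{n_i}$ choices for $X_i$ and the rules. The
elements $x^-$ are then the maxima of at most $n_i$ known subsets of
$V_i-\{\top\}$. By the Lemma there are at most $4^{n_i}$ possibilities
for them. Once they are given, the elements $x^+$ are the minima of at
most $n_i$ known subsets of $V_i-\{\bot\}$, which again leaves at most
$4^{n_i}$ possibilities. By (\ref{sizes}),
\[
|\F(Q,t)| \leq \prod_{i \geq 0} 48^{2n/2^i} = 48^{4n} \leq 2^{23n}.
\qedhere
\]
\end{proof}

\section{Minimum bases} \label{section:bases}

For a basis $B$ of $M$, let $Q_B$ be the directed graph on $E$ with an
arc $b \rightarrow x$ whenever $x \notin B$ and $b \in B$ is in the
fundamental circuit of $x$ with respect to $B$. If $B$ is the greedy
basis for a linear order, then every arc of $Q_B$ goes upward in that
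order.

Given a floor plan and a piece $P$ with floor $f(P)$, put
$A_P = \{y \in E : y \preceq f(P)\}$. Let $M_P$ be the matroid on $P$
in which a set $X$ has rank $r(X \cup A_P)-r(A_P)$. In other words, we
contract $A_P$ and restrict to $P$, regarding any element of
$P \cap A_P$ as a loop.

In $M(K_4)$, take the order
$AB \prec AC \prec BC \prec AD \prec BD \prec CD$. The greedy basis is
$\{AB,AC,AD\}$. The pieces $\{AB\}$, $\{AC,BC\}$ and $\{AD,BD,CD\}$,
with floors $\bot$, $AB$ and $BC$, form a plan which respects all the
arcs. Each of the three matroids $M_P$ has rank one, so in each of
them every element but the lightest is red. The next proposition tells
us when a conclusion of this kind is valid in $M$.

\begin{proposition}\label{gluing}
Let $u \geq \w$, let $\prec$ be a linear order on $E$ along which $u$
is nondecreasing, and let $B$ be the greedy basis for $\prec$. Take a
floor plan which respects the arcs of $Q_B$, and put
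$\theta_x = u_{f(x)}$, where $u_\bot=-\infty$. Then:
\begin{enumerate}
\item[(i)] $\theta \leq u$.
\item[(ii)] The ranks of the matroids $M_P$ add up to at most $r$.
\item[(iii)] If $x \in P$ is red in $M_P$ for the weights $\w$, and
$\theta_x<\w_x$, then $x$ is red in $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement $(i)$ holds because $f(x) \preceq x$.

If $x \in P-B$, each other element of its fundamental circuit lies in
$B \cap P$ or in $A_P$, since the plan respects the arcs into $x$.
Thus $B \cap P$ spans $M_P$, and $(ii)$ follows.

In $(iii)$, the element $x$ is spanned in $M$ by $A_P$ together with
the elements of $P$ which are lighter than $x$. Every $y \in A_P$ is
also lighter than $x$, because
$\w_y \leq u_y \leq \theta_x < \w_x$.
\end{proof}

The vector $\theta$ now plays the part that $u^M$ played in
Proposition \ref{smallrank}. Notice that an element which fails the
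test $\theta_x<\w_x$ does no harm to the others, since only upper
bounds on the weights in $A_P$ are used.

\begin{proposition}\label{recursion}
There is an absolute constant $K$ with the following property. Let
$k \geq 0$ and $q \geq 128$ be integers, and let $y \geq 1$. Let $M$
have rank $r$ and $n \geq 1$ elements, where
$\ell=\lceil \log n \rceil \leq 64y$. With at most
\[
K(k+1)qn + r\,(64 \log^{(k)} y)^4
\]
comparisons, we can find at least $n-r-32(k+1)n/q$ red elements.
\end{proposition}

\begin{proof}
If $\ell \leq q$, we sort $E$ with at most $n\ell \leq qn$ comparisons
and find all $n-r$ red elements. So assume that $\ell>q \geq 128$.
Then $n > 2^{\ell-1} \geq \ell^3$. We use induction on $k$.

Let $k=0$. If $r \leq n/\ell^3$, we apply Proposition \ref{smallrank}.
Otherwise we sort, at a cost of at most
$n\ell \leq r\ell^4 \leq r(64y)^4$.

Now let $k \geq 1$. Choose $t$ with $\ell^3 \leq 2^t < 2\ell^3$. Let
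$\Pi$ consist of the partitions of $E$ into the fibers of a map in
$\F(Q_B,t)$, where $B$ ranges over all the bases of $M$. This family
does not depend on $\w$. It has at most $2^n \cdot 2^{23n}$ members,
and the number of blocks in each is at most
\[
2n/2^t+1 \leq 3n/\ell^3 \leq 3n/(q^2\ell).
\]
So Theorem \ref{estimate} applies, and gives an upper estimate $u$.

Choose a linear order along which $u$ is nondecreasing, and let $B$ be
its greedy basis. Take the floor plan which Theorem \ref{plans} gives
for $Q_B$ and this order, and define $\theta$ as in Proposition
\ref{gluing}. None of this requires a comparison. The vector $\theta$
fits $\Pi$ and is at most $u$. Hence the set
$Z=\{x : \w_x \leq \theta_x\}$ has at most $32n/q$ elements. We find
$Z$ with at most $n$ further comparisons. The cost so far is at most
$Kqn$, if $K$ is large enough.

Every piece $P$ has at most $4^t < 4\ell^6$ elements, so
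\[
\lceil \log |P| \rceil \leq 3+6\log \ell \leq 39+6\log y
\leq 64 \log^{(1)} y.
\]
Apply the induction hypothesis to each $M_P$, with parameters $k-1$,
$q$ and $\log^{(1)} y$. By Proposition \ref{gluing}$(ii)$, this costs
at most $Kkqn+r(64\log^{(k)} y)^4$ comparisons in all. It yields at
least $n-r-32kn/q$ elements which are red in their matroids $M_P$. By
Proposition \ref{gluing}$(iii)$, those outside $Z$ are red in $M$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a matroid of rank $r$ on $n$ elements, and let $k \geq 1$.
There is a deterministic procedure which, for any weights, finds a
minimum basis of $M$ with
\[
O\big(k^2 n + \min(r,n-r) \log^{(k)} n\big)
\]
comparisons. In particular, $O(n(\log^* n)^2)$ comparisons suffice for
every matroid.
\end{theorem}

\begin{proof}
Put $\rho=\min(r,n-r)$, $q=128(k+1)$ and $y=\log^{(1)} n$. We repeat
the following step until no elements remain.

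If the rank of the current matroid is more than half its size, replace
it by its dual and negate the weights. This replaces the minimum basis
by its complement. We now have a matroid with $n_i$ elements and rank
$r_i \leq n_i/2$, where $i=0,1,\ldots$ is the number of the step.
Proposition \ref{recursion} finds at least
$n_i-r_i-n_i/4 \geq n_i/4$ red elements, and we delete them. This
leaves the minimum basis unchanged. At the end we recover the minimum
basis of $M$ by retracing the steps.

We have $n_i \leq (3/4)^i n$. The smaller of the rank and the corank
is preserved by duality and is not increased by deletion, so
$r_i \leq \min(\rho,n_i) \leq \sqrt{\rho n_i}$. Writing
$L=(64\log^{(k+1)} n)^4$, the total cost is at most
\[
\sum_i \big(K(k+1)q\,n_i + L\sqrt{\rho n_i}\,\big)
= O\big(k^2 n + L\sqrt{\rho n}\,\big)
= O(k^2 n + \rho L^2).
\]
Since $(\log^{(1)} z)^8=O(z)$ for $z \geq 1$, we have
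$L^2=O(\log^{(k)} n)$. This proves the first bound, and the choice
$k=\log^* n$ gives the second.
\end{proof}

\section{A lower bound and two consequences}
\label{section:consequences}

A standard adversary argument shows that Theorem \ref{main} is close
to the truth for each individual matroid. We may treat the connected
components of $M$ separately, so it is enough to consider connected
matroids.

\begin{proposition}\label{lower}
If $M$ is connected, every correct procedure makes at least $n-1$
comparisons.
\end{proposition}

\begin{proof}
After fewer comparisons, $E$ has a partition into nonempty sets $X$
and $Y$ such that no element of $X$ has been compared with one of $Y$.
The answers are unchanged if we add a large constant to all the
weights in $X$, or to all the weights in $Y$. The basis $B$ which is
returned must be minimum in both cases, so $|B \cap X|=r(X)$ and
$|B \cap Y|=r(Y)$. Then $r(X)+r(Y)=r$, and $M$ is not connected.
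\end{proof}

Thus, for fixed $k$, connected matroids of rank or corank at most
$n/\log^{(k)} n$ need $\Theta(n)$ comparisons. For all other connected
matroids the answer lies between $n-1$ and $O(n(\log^* n)^2)$.

The bounds of Theorem \ref{main} persist if we may compare only the
total weights of two bases, which is the model of \cite{Oracles}.
Indeed, two elements $x$ and $y$ of a connected matroid lie in a
common circuit $C$. Extend $C-y$ to a basis $B$. Then $B \cup y - x$
is also a basis, and comparing these two bases compares $\w_x$ with
$\w_y$.

Theorem \ref{main} also applies to the computation of $\w^M$ itself,
that is, of the tropical projection of $\w$ onto the Bergman fan of a
loopless matroid. Ardila \cite{Ardila} shows that $\w^M$ agrees with
$\w$ on a minimum basis, and that for any other element $x$, the entry
$\w^M_x$ is the largest weight among the other elements of its
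fundamental circuit. The maxima of at most $n$ subsets of an
$n$-element set can be found with $O(n)$ expected comparisons
\cite{GKKS}. So, with $O(n(\log^* n)^2)$ expected comparisons, we can
find for every $x$ the element whose weight is $\w^M_x$.

One factor of $\log^* n$ in our bound is the depth of the recursion in
Proposition \ref{recursion}. The other is the accuracy $q$ needed to
keep the sum of the losses small. Whether $O(n)$ comparisons suffice
for every matroid remains open.

\end{document}
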